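\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The $^4$He coat of a dopant molecule in large $^3$He-$^4$He
drops at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We have studied how many $^4$He atoms a mixed
$^3$He$_{N_3}$-$^4$He$_{N_4}$ drop must contain to keep $^3$He out of
the first two solvation shells of a dopant. The zero temperature
criterion $N_4\geq 60$ is the small-drop limit of a threshold that
grows linearly with $N_3$ at any $T>0$, because $^4$He dissolves in the
$^3$He host. We derive this threshold for a dopant of arbitrary shape
and strength from three thermodynamic assumptions. In large drops the
composition of the shells is set by $N_4/N_3$, and the coat no longer
changes gradually: a range of coat sizes extending up to order
$N_3^{3/4}$ is excluded for every $N_4$. At 0.15 K these effects are
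estimated to become dominant between $N_3\sim10^5$ and $10^6$.
\end{abstract}

\maketitle

Grebenev, Toennies and Vilesov \cite{Gr98} found that an OCS molecule
in a drop of about $10^4$ $^3$He atoms recovers its sharp rotational
lines once some 60 $^4$He atoms are added. Pi, Mayol and Barranco
\cite{Pi99} related this number to the structure of the drop. Using a
density functional at $T=0$ and $N_3=1000$, they obtained 22, 10 and 3
$^3$He atoms in the first two solvation shells of SF$_6$ for $N_4=35$,
60 and 100. They concluded that the dopant may have superfluid
surroundings for $N_4\geq60$, and that it loses them gradually as $N_4$
is lowered.

This picture identifies the number of $^4$He atoms in the drop with the
number around the dopant. We ask here when that identification fails,
what then replaces the condition $N_4\geq60$, and whether the change
remains gradual.

The drops have a temperature of about 0.15 K \cite{St06}. The
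solubility of $^4$He in liquid $^3$He vanishes at $T=0$, but at low
temperature it follows the empirical law \cite{Ed69}
\begin{equation}
x_s\simeq0.85\,T^{3/2}e^{-0.56/T}\qquad(T\ \text{in K}),
\label{xs}
\end{equation}
which gives $1.2\times10^{-3}$ at 0.15 K. A host of $10^5$ atoms can
therefore dissolve twice the critical coat. That residual $^4$He can
stay dissolved in very large $^3$He drops has been noted in connection
with x-ray experiments \cite{Ve20}.

Later work on mixed drops has dealt with vortices \cite{Ma01}, with the
spectra of small clusters \cite{Fa05}, and with OCS as the dopant
\cite{Le13}; see Refs.~\cite{Ba06,An17} for reviews. In
Ref.~\cite{Le13} the $^3$He component is at 0.1 K, but $^4$He is kept
at $T=0$. To our knowledge, the competition between dopant and host for
the $^4$He atoms has not been worked out. Its classical analogue is
condensation in a closed volume \cite{Bi80,Bi02,Re03}, which Inci and
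Bowles \cite{In11} have studied on a seed, for an ideal vapor and a
sharp capillary film. We take from these works the division of the
atoms between a cluster and a dilute phase. A coat two shells thick is
not a capillary film, however, so we leave its free energy arbitrary.

We set $k_B=1$, write $N=N_4$, and measure the $^4$He chemical
potential $\mu$ from its value at phase coexistence. Let $\Lambda$ be
the number of $^4$He atoms that saturate the host. The free surface
adds a depleted layer and a Laplace pressure, so that
$\Lambda=x_sN_3[1+O(N_3^{-1/3})]$. We consider $N\ll N_3$ and make
three assumptions.

(a) The dopant and its coat of $n$ $^4$He atoms form a complex much
smaller than the drop, and the other $N-n$ atoms are dissolved in the
host. The two free energies add. The free energy $W_n$ of the complex
and its other properties do not depend on $N_3$. The rearrangement of
the nearby $^3$He is included in $W_n$.

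(b) A very thick coat has an ordinary interface, so that
$W_n/n^{2/3}\to a>0$ as $n\to\infty$. Here
$a=\sigma(36\pi v^2)^{1/3}$. The low temperature interfacial tension
$\sigma=0.0173$ K\,\AA$^{-2}$ \cite{Oh98} and the volume $v\simeq50$
\AA$^3$ per $^4$He atom in the $^4$He-rich phase give $a\simeq1.1$ K.

(c) The host is a homogeneous, locally stable solution. When it holds
$m$ $^4$He atoms, their activity is $e^{\mu/T}=\phi(m/\Lambda)$. The
function $\phi$ is continuous and increases strictly from 0 to
$\infty$, with $\phi(1)=1$ and $\phi'(1)=1/\chi>0$. An ideal solution
has $\phi(u)=u$ and $\chi=1$, and we use this case for all numerical
estimates.

Nothing is assumed about the symmetry of the dopant, its interaction
with helium, or shell effects in $W_n$.
Equations~(\ref{P})--(\ref{flow}) follow from (a)--(c) with no further
approximation, the last of them for an ideal solution.

By (c), the partition functions of the host obey
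$Q_{m-1}/Q_m=\phi(m/\Lambda)$. With $w_n=e^{-W_n/T}$, the probability
that the coat has $n\leq N$ atoms is
\begin{equation}
P_N(n)\propto w_ng_n,\quad
g_n=\frac{Q_{N-n}}{Q_N}
=\prod_{i=0}^{n-1}\phi\Big(\frac{N-i}{\Lambda}\Big).
\label{P}
\end{equation}
We put $g_n=0$ for $n>N$. If $h_n$ is the mean number of $^3$He atoms
in the first two shells for a coat of $n$ atoms, the observed number is
$\langle h\rangle=\sum_nh_nP_N(n)$. The calculation of Ref.~\cite{Pi99}
gives $h_n$ at $T=0$, and indicates that a coat of $n_c\simeq60$ atoms
is needed. We take $n_c$ as an input. The equilibrium coat $n^*$ is the
most probable value of $n$ (the largest one in case of a tie), and the
threshold $N_c$ is the smallest $N$ for which $n^*\geq n_c$.

We first show that adding $^3$He always thins the coat, and that adding
$^4$He always thickens it. Define $u_n$ by
$\phi(u_n)=e^{(W_n-W_{n-1})/T}$. It is the concentration, relative to
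saturation, at which the $n$th atom of the coat is in equilibrium with
the host. Then
\begin{equation}
\frac{P_N(n)}{P_N(n-1)}
=\frac{\phi\big((N-n+1)/\Lambda\big)}{\phi(u_n)} .
\label{ratio}
\end{equation}
This ratio increases with $N$ and decreases with $\Lambda$, so the
usual likelihood ratio argument \cite{Ka56} applies. Let $P'$ be
obtained from $P$ by raising $N$ or lowering $\Lambda$. Since $P'/P$ is
nondecreasing in $n$, $n^*$ cannot decrease. Moreover $P'-P$ changes
sign once, from negative to positive, and sums to zero. The average of
any nonincreasing function of $n$ therefore cannot increase. In
particular, if $h_n$ decreases with $n$ as found in Ref.~\cite{Pi99},
then $\langle h\rangle$ falls with $N_4$ and rises with $N_3$.

Equation~(\ref{ratio}) also locates the threshold. It shows that
$P_N(n)\geq P_N(n-1)$ exactly when
\begin{equation}
N\geq t_n\equiv n-1+\Lambda u_n .
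\label{tn}
\end{equation}
Suppose that $t_n\leq t_{n_c}$ for $n<n_c$ and $t_n\geq t_{n_c}$ for
$n>n_c$. If $N\geq t_{n_c}$, then $P_N$ is nondecreasing up to $n_c$.
If $N<t_{n_c}$, it decreases strictly from $n_c-1$ until it vanishes.
Hence
\begin{equation}
N_c=\big\lceil\, n_c-1+\Lambda u_{n_c}\big\rceil .
\label{Nc}
\end{equation}
The supposition holds for every $\Lambda$ if the $u_n$ are themselves
ordered in this way about $u_{n_c}$. For an arbitrary dopant it holds
when $\Lambda<\Lambda^*$, where
\begin{equation}
1/\Lambda^*=\sup_n\,(u_n-u_{n+1}),
\label{Lstar}
\end{equation}
because $t_n$ is then increasing. The criterion $N_c=n_c$ of
Ref.~\cite{Pi99} is the case $\Lambda u_{n_c}\leq1$ of Eq.~(\ref{Nc}).

The size $\Lambda^*$ marks the end of gradual growth. By
Eq.~(\ref{tn}), a coat of $n\geq1$ atoms is a local maximum of $P_N$ if
and only if $t_n\leq N\leq t_{n+1}$. For $\Lambda<\Lambda^*$, $P_N$ has
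a single peak for every $N$. For $\Lambda>\Lambda^*$ there is an $n$
with $t_{n+1}<t_n$, and this coat is not even locally stable for any
$N$. Furthermore, $\Lambda^*$ is finite for every dopant. Otherwise
$u_n$ would be nondecreasing and $W_n$ convex. A convex sequence that
tends to $+\infty$ grows at least linearly, which contradicts (b).

The $^4$He$_{728}$ core studied in Ref.~\cite{Pi99} gives an idea of
the magnitudes. Approximating $W_n$ by $an^{2/3}$, we have
$\ln u_n\simeq5.0\,n^{-1/3}$ at 0.15 K, and $u_{728}\simeq1.75$. To
keep this core one needs $N_4\simeq750$ for $N_3=10^4$, and
$N_4\simeq930$ for $N_3=10^5$. Since
$u_n-u_{n+1}\simeq u_n\ln u_n/(3n)$, no value of $N_4$ stabilizes it
once $N_3\gtrsim2\times10^6$. The same estimate at $n=200$, where it is
rougher, puts the end of gradual growth below $N_3\sim3\times10^5$.

We now describe the coat in very large drops, $\Lambda\to\infty$. Define
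\begin{equation}
\pi_u(n)=\frac{w_n\phi(u)^n}{\sum_kw_k\phi(u)^k},\qquad
M=\Big(\frac{2a\chi\Lambda}{3T}\Big)^{3/4}.
\label{pi}
\end{equation}
By (b) the sum converges for $0<u\leq1$. Thus even a saturated solution
leaves only a finite coat on the dopant. We shall prove three
statements.

(I) If $N/\Lambda\to u\in(0,1]$ and $N\leq\Lambda+dM$ for a fixed
$d\in(0,2)$, then $\sum_n|P_N(n)-\pi_u(n)|\to0$. As $h_n$ is bounded,
\begin{equation}
\langle h\rangle\to\sum_nh_n\pi_u(n),\qquad
u=\lim\frac{N_4}{x_sN_3}.
\label{hlim}
\end{equation}

(II) If $N\geq\Lambda+dM$ for a fixed $d>2$, then $P_N(n\leq M)\to0$
uniformly in $N$, and $n^*>M$ for large $\Lambda$.

(III) For every $y_0\in(0,1)$,
\begin{equation}
\lim_{K\to\infty}\limsup_{\Lambda\to\infty}\,
\sup_NP_N(K\leq n\leq y_0M)=0 .
\label{gap}
\end{equation}

In words, the composition of the shells depends only on $N_4/N_3$ up to
saturation. At $N_4\simeq\Lambda+2M$ the coat jumps from a size
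independent of $N_3$ to one of order $N_3^{3/4}$, and intermediate
coats do not occur. The exponent $3/4$ and the factor 2 are those known
for droplet formation without a seed \cite{Bi80,Bi02}, and a related
transition occurs for sums of random variables with stretched
exponential tails \cite{Na69}. Statements (I)--(III) show that no
dopant changes them, and they give the coat that the dopant retains
below the jump.

For the proof, put
\[
B=\frac{M^2}{2\chi\Lambda}=\frac{aM^{2/3}}{3T},
\]
and take $N=\Lambda+dM$ and $n=yM$ with $d$ and $y$ bounded. The
product in Eq.~(\ref{P}) makes sense for real $N$ and increases with
$N$. As $M/\Lambda\to0$, its $i$th factor has logarithm
$[dM-i+o(M)]/(\chi\Lambda)$, uniformly in $i$. Summing over $i$ gives
\begin{align}
\ln g_n&=By\,[\,2d-y+o(1)\,]\nonumber\\
&=\frac{an^{2/3}}{T}\,[\,G_d(y)+o(1)\,],
\label{g}
\end{align}
where $G_d(y)=y^{1/3}(2d-y)/3$ and the errors are uniform in $y$. The
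maximum of $G_d$ is $(d/2)^{4/3}$, reached at $y=d/2$.

To prove (I), choose $\theta$ with $(d/2)^{4/3}<\theta<1$. For large
$\Lambda$, all $N\leq\Lambda+dM$ and all $n\leq2M$, Eq.~(\ref{g}) gives
$g_n\leq\exp(\theta an^{2/3}/T)$. The factors that enter for $n>2M$
have $N-i<\Lambda$ and are less than one, so this bound holds for all
$n$. Therefore
\begin{equation}
w_ng_n\leq b_n\equiv e^{(\theta an^{2/3}-W_n)/T}.
\label{b}
\end{equation}
The sequence $b_n$ is independent of $\Lambda$, and it is summable by
(b). For each fixed $n$, $g_n\to\phi(u)^n$. Dominated convergence now
gives (I).

For (II) it suffices, by the monotonicity shown above, to take
$N=\lceil\Lambda+dM\rceil$. Equation~(\ref{g}) and (b) give, uniformly
for $0\leq y\leq2$,
\begin{equation}
\begin{gathered}
\ln(w_ng_n)=-B\,[f(y)+o(1)],\\
f(y)=3y^{2/3}+y^2-2dy .
\end{gathered}
\end{equation}
The inequality of the arithmetic and geometric means yields
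$3y^{2/3}+y^2\geq4y$. For $y\leq1$ we thus have
$f(y)\geq(4-2d)y\geq4-2d=f(1)$. Since $f'(1)=4-2d<0$, there are
$y_1\in(1,2)$ and $c>0$ with $f(y_1)=f(1)-2c$. For large $\Lambda$,
every $n\leq M$ then satisfies
$P_N(n)\leq e^{-cB}P_N(\lfloor y_1M\rfloor)$. Hence $n^*>M$, and
$P_N(n\leq M)\leq(M+1)e^{-cB}\to0$.

For (III), note that $G_2$ increases strictly on $[0,1]$ and that
$G_2(1)=1$. We can therefore choose $d>2$ and $\theta<1$ such that
$G_d<\theta$ on $[0,y_0]$. If $N\leq\Lambda+dM$, the bound (\ref{b})
holds for $n\leq y_0M$. The normalization of Eq.~(\ref{P}) is at least
$w_0$, so the probability in Eq.~(\ref{gap}) is at most
$\sum_{n\geq K}b_n/w_0$, which vanishes as $K\to\infty$. Larger values
of $N$ are covered by (II). This completes the proof.

We can now find the threshold without the ordering used for
Eq.~(\ref{Nc}). Call the dopant strong if $\pi_u$ has a most probable
value $k\geq n_c$ for some $u\leq1$, and weak otherwise. For a strong
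dopant let $u_c$ be the smallest such $u$, and $k$ a corresponding most
probable value. This $u_c$ exists and is positive, because $\phi$ is
continuous, $\phi(0)=0$ and $w_n\to0$. Then
\begin{align}
u_c\Lambda\leq N_c&<u_c\Lambda+k &&\text{(strong)},
\label{strong}\\
N_c&=\Lambda+[2+o(1)]M &&\text{(weak)}.
\label{weak}
\end{align}
The first line holds for every $\Lambda$, and the second as
$\Lambda\to\infty$.

To obtain the upper bound in Eq.~(\ref{strong}), let
$N\geq u_c\Lambda+k-1$. For every $j<k$ we have
$g_k/g_j\geq\phi(u_c)^{k-j}\geq w_j/w_k$, so that $n^*\geq k$. For the
lower bound, let $l=n^*\geq n_c$. For every $j<n_c$ we have
$w_j/w_l\leq g_l/g_j\leq\phi(N/\Lambda)^{l-j}$. Either $N>\Lambda$, or
$\pi_{N/\Lambda}$ has a most probable value of at least $n_c$. In both
cases $N\geq u_c\Lambda$. For a weak dopant, the maximum of $\pi_1$
over $n\geq n_c$ is strictly below its maximum over $n<n_c$. By (I),
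$n^*<n_c$ at $N=\lfloor\Lambda+dM\rfloor$ for any $d\in(0,2)$ and large
$\Lambda$. Together with (II) and monotonicity, this gives
Eq.~(\ref{weak}).

Thus, for every dopant, $N_c/N_3$ tends to a positive limit that is at
most $x_s(T)$. The critical number of $^4$He atoms turns into a
critical concentration. For weak dopants the first two terms of $N_c$
depend neither on the dopant nor on $n_c$.

The number of dissolved atoms can be obtained from spectra alone. Let
$A_n$ be any property of the complex, such as $h_n$ or the vibrational
shift of the molecule. For an ideal solution $Q_m=\Lambda^m/m!$, so
that $\partial_\Lambda Q_m=Q_{m-1}$. The sums $Z_N=\sum_nw_nQ_{N-n}$
and $Y_N=\sum_nA_nw_nQ_{N-n}$ then obey $\partial_\Lambda Z_N=Z_{N-1}$
and $\partial_\Lambda Y_N=Y_{N-1}$. The mean number of dissolved atoms
is $\bar m=\Lambda Z_{N-1}/Z_N$. Differentiating
$\langle A\rangle_N=Y_N/Z_N$, we find
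\begin{equation}
\frac{\partial\langle A\rangle_N}{\partial\ln\Lambda}
=-\bar m\,\big(\langle A\rangle_N-\langle A\rangle_{N-1}\big).
\label{flow}
\end{equation}
Comparing the response of a spectral line to $\ln N_3$ with its
response to $N_4$ therefore measures $\bar m$, and all observables must
give the same value.

We finally return to the experiment of Ref.~\cite{Gr98}.
Equation~(\ref{Nc}) contains one number that depends on the dopant,
$u_{60}$, which we have only estimated. At the edge $R\simeq8.5$ \AA\
of the second shell, the Laplace pressure raises $\mu$ by
$2\sigma v/R\simeq0.20$ K. The van der Waals tail of the dopant acts on
the density difference $\Delta\rho\simeq0.25/v$ between the two phases.
For $C_6\simeq2\times10^5$ K\,\AA$^6$, typical of these molecules, it
lowers $\mu$ by $v\Delta\rho\,C_6/R^6\simeq0.13$ K. Both terms are
comparable to $T$, which suggests that $u_{60}$ is of order one.
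Layering and the width of the interface could change it by a factor of
several. Table~\ref{tab1} shows $N_c$ for two illustrative values.

\begin{table}[t]
\caption{Threshold $N_c$ from Eq.~(\ref{Nc}) for $n_c=60$ and
$T=0.15$ K. The values of $u_{60}$ are illustrative, the $u_n$ are
taken to be ordered about $u_{60}$, and surface corrections to
$\Lambda$ are neglected. The zero temperature criterion gives 60 in
every column.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$N_3$ & $10^3$ & $10^4$ & $10^5$ & $10^6$ & $10^7$\\
\hline
$\Lambda$ & 1.2 & 12 & 120 & 1200 & 12000\\
$N_c$ for $u_{60}=0.2$ & 60 & 62 & 83 & 299 & 2459\\
$N_c$ for $u_{60}=1$ & 61 & 71 & 179 & 1259 & 12059\\
\end{tabular}
\end{ruledtabular}
\end{table}

These results concern the equilibrium composition around the dopant.
Like those of Ref.~\cite{Pi99}, they do not decide whether a given coat
is superfluid, and they hold for whichever $n_c$ that requires. In a
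beam, the jump may show hysteresis, since its free energy barrier grows
as $BT$. The sizes quoted are also sensitive to temperature, $x_s$
being twelve times smaller at 0.10 K than at 0.15 K.

For $N_3=1000$ the host takes up about one atom, which supports the
zero temperature treatment at that size. In the drops of
Ref.~\cite{Gr98} it may take up of the order of ten, so that the coat
that frees the rotation of OCS would be somewhat smaller than 60 atoms.
Repeating the experiment with $10^6$ $^3$He atoms should require
several hundred to more than a thousand $^4$He atoms.

\end{document}
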